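\documentclass[11pt]{amsart}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddc}{\mathrm d\mathrm d^c}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TC}{\T^{\mathbb C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\KRS}{\mathrm{KRS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[A short proof for GKRF on toric Fano manifolds]
{A Short Proof of the Convergence of Generalized K\"ahler--Ricci Flow
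on Toric Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first show that the ordinary modified Ding functional is monotone,
up to an integrable error, along the normalized generalized
K\"ahler--Ricci flow on a toric Fano manifold.  An explicit barrier and
the small perturbation theorem for parabolic equations then give
convergence of the flow to a K\"ahler--Ricci soliton.  This is a shorter
proof of the theorem of Huang--Zhu, conjectured by
Apostolov--Streets--Ustinovskiy.  It also shows that the convergence is
exponential whether or not the Futaki invariant vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Generalized K\"ahler structures were found by Gates--Hull--Ro\v{c}ek
\cite{GHR} in the study of sigma models, and were later placed within
generalized complex geometry by Hitchin \cite{Hitchin} and Gualtieri
\cite{Gualtieri}.  We are concerned with those of symplectic type.  On a
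complex manifold $(M,J)$, such a structure is given by a symplectic form
$F$ taming $J$ for which the tensor $I$ below is integrable.  Its
bi-Hermitian data are
\begin{equation}\label{eq:data}
 g=-(FJ)_{\rm sym},\qquad b=-(FJ)_{\rm skew},\qquad
 I=-F^{-1}J^*F,\qquad \omega_J=F^{1,1}.
\end{equation}

Streets--Tian \cite{StreetsTian} extended the K\"ahler--Ricci (KR) flow
to generalized K\"ahler structures.  When $M$ is Fano and
$[F]=2\pi c_1(M,J)$, the normalized flow with $J$ held fixed reads
\begin{equation}\label{eq:GKRF}
 \partial_t\omega_J=-2(\rho_J^B)^{1,1}+2\omega_J,\qquad
 \partial_tI=\mathcal L_{\theta_I^\sharp-\theta_J^\sharp}I,
\end{equation}
with $\rho^B_J$ the Bismut--Ricci form and $\theta_I,\theta_J$ the Lee
forms.  We denote the data of a solution by
$\widetilde F_t,\widetilde\omega_t,\widetilde I_t,\widetilde b_t$.  For
the recent theory on K\"ahler backgrounds with $c_1<0$ or $c_1=0$, see
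Streets \cite{Streets}.

Now let $(M^m,J,\T)$ be a toric Fano manifold with anticanonical
polytope $P$.  For $\T$-invariant initial data,
Apostolov--Streets--Ustinovskiy \cite{ASU} proved that the solution
exists for all time, and reduced \eqref{eq:GKRF} to the equation
\begin{equation}\label{eq:scalar}
 \partial_t\widetilde\phi
 =-\log\det\bigl((D^2\widetilde\phi)^{-1}+\ii B_t\bigr)+2\widetilde\phi,
 \qquad B_t=e^{-2t}B_0,
\end{equation}
for convex functions $\widetilde\phi_t(y)$ on $\R^m$, where $B_0$ is a
constant real skew-symmetric matrix.  Let $\xi\in\R^m$ be the soliton
vector, determined by
\begin{equation}\label{eq:barycenter}
 \int_Px\,\rho(x)\dd x=0,\qquad
 \rho(x):=V^{-1}e^{\langle\xi,x\rangle},\qquad
 V:=\int_Pe^{\langle\xi,x\rangle}\dd x.
\end{equation}
By Wang--Zhu \cite{WangZhu}, $M$ carries a KR soliton
$\omega_{\KRS}=\ddc\phi_*$ whose potential satisfies
\begin{equation}\label{eq:soliton}
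 \rho(\nabla\phi_*)\det D^2\phi_*=e^{-2\phi_*}.
\end{equation}
It was conjectured in \cite[Conjecture~2.12]{ASU} that the flow
converges to this soliton modulo $\TC$.  The K\"ahler case is due to Zhu
\cite{Zhu}, and a weak subsequential convergence on K\"ahler--Einstein
backgrounds was obtained in \cite{ASU}.  The conjecture was settled by
Huang--Zhu \cite[Theorem~1.1]{HZ}.

The purpose of this paper is to give a simpler proof of their theorem.
Write $\tau_a\in\TC$ for the automorphism $y\mapsto y+a$.

\begin{theorem}\label{thm:main}
On a toric Fano manifold $(M,J,\T)$, consider the solution of
\eqref{eq:GKRF} starting from any $\T$-invariant generalized K\"ahler
structure of symplectic type with $[F]=2\pi c_1(M,J)$.  There are
$a\in\R^m$ and $\delta>0$ such that, with $\gamma_t=\tau_{t\xi+a}$,
\[
 \|\gamma_t^*\widetilde\omega_t-\omega_{\KRS}\|_{C^k}
 +\|\gamma_t^*\widetilde I_t-J\|_{C^k}
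 +\|\gamma_t^*\widetilde b_t\|_{C^k}\leq C_ke^{-\delta t}
 \qquad\text{for every }k.
\]
If the Futaki invariant vanishes, then
$(\widetilde\omega_t,\widetilde I_t,\widetilde b_t)$ itself converges
exponentially in every $C^k$-norm to $(\omega_{\rm KE},J,0)$, where
$\omega_{\rm KE}$ is a K\"ahler--Einstein metric.
\end{theorem}

In \cite{HZ} the exponential rate is obtained when the Futaki invariant
vanishes.  The proof there constructs an extended Mabuchi functional and
proves its monotonicity and properness.  It then develops a smoothing
theory for finite-energy initial data, based on the weak KR flow of
Di~Nezza--Lu \cite{DNL}, on time-derivative and second-order estimates,
and on the estimates of Jordan--Streets \cite{JS}.  It ends with an
appeal to a separate stability theorem of the same authors.  We keep the
outline of \cite{HZ}, which is to approach the soliton along a sequence
of times and then use stability, but we need none of these ingredients.

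We work with $\phi_t(y):=\widetilde\phi_t(y+t\xi)+\frac12\log V$.  With
$H=D^2\phi$, equation \eqref{eq:scalar} becomes
\begin{equation}\label{eq:flow}
 \dot\phi=\log\bigl(\rho(\nabla\phi)\det H\bigr)+2\phi+q,
 \qquad q:=-\log\det(I+\ii HB_t).
\end{equation}
This is the modified KR flow with an error term $q$.  Our first
observation is that $0\leq q\leq Ce^{-2t}\tr H$, and that the average of
$\tr H$ against $e^{-2\phi}\dd y$ is bounded, by one integration by
parts.  So the Ding functional \cite{Ding} of the K\"ahler theory is
almost monotone.  It follows that normalized potentials converge to
$\phi_*$ locally uniformly on $\R^m$ along a sequence of times.  Apart
from the treatment of $q$, this step follows the arguments for the KR
flow in Berman--Berndtsson \cite[Section~5]{BB} and in \cite{BBEGZ}.

Our second observation is that such weak information is already enough
for stability.  Admissible solutions are defined in
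Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:stability}
Let $\phi^j_t$ be admissible solutions of \eqref{eq:flow} with
parameters $B_0^j\to0$.  Suppose that $\phi_0^j\to\phi_*$ locally
uniformly on $\R^m$.  Then there is $\delta>0$ such that, for each
sufficiently large $j$, some $a\in\R^m$ satisfies
\[
 \|\tau_a^*\ddc\phi_t^j-\omega_{\KRS}\|_{C^k(M)}\leq C_{k,j}e^{-\delta t}
 \qquad\text{for all }k\geq0,\ t\geq0.
\]
\end{theorem}

Here an explicit barrier turns locally uniform closeness into uniform
closeness after one unit of time.  Derivative bounds then come from
Y.~Wang's parabolic version \cite{YWang} of Savin's small perturbation
theorem \cite{Savin}; a perturbation estimate of this kind is also used
for the KR flow in \cite{Currents}.  A standard linearization argument
finishes the proof.

Besides classical parabolic theory and the existence of $\phi_*$, we
quote four published results: the reduction, global existence and bound
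on $b$ from \cite{ASU}, uniqueness for moment measures \cite{CEK},
Futaki's eigenvalue estimate \cite{Futaki}, and the theorem of
\cite{YWang}.  No result of \cite{HZ} is used.  We do not reprove their
smoothing theorem \cite[Theorem~1.2]{HZ}, which our argument does not
need.

Section~\ref{sec:prelim} states the quoted results and fixes notation.
Section~\ref{sec:ding} treats the Ding functional.
Theorems~\ref{thm:stability} and~\ref{thm:main} are proved in
Sections~\ref{sec:stability} and~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric potentials and the scalar reduction}

We identify $\operatorname{Lie}(\T)$ and its dual with $\R^m$, and use
holomorphic coordinates $\zeta=y+\ii\theta$ on the open orbit.  Put
$\ddc=2\ii\partial\bar\partial$.  Every $\T$-invariant K\"ahler form in
$2\pi c_1(M,J)$ can be written on the open orbit as
\[
 \ddc\phi=\sum_{a,b}H_{ab}\,dy_a\wedge d\theta_b,\qquad H=D^2\phi>0,
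\]
where $\nabla\phi$ is a diffeomorphism from $\R^m$ onto $P^\circ$.  We
call such a function $\phi(y)$ a \emph{potential}.  The following facts
are standard \cite{Guillemin,WangZhu}.  The origin lies in $P^\circ$.
The difference of two potentials extends smoothly to $M$, and so do the
moment map $\nabla\phi$, the matrix $H$, and $\log\det H+2\phi$.  The
Legendre transform $u$ of $\phi$ is continuous on $P$, and
\[
 \phi(y)=\max_{x\in P}\{\langle x,y\rangle-u(x)\}\geq c|y|-C_\phi .
\]
We write $H_*$ and $u_*$ for the Hessian and the Legendre transform of
$\phi_*$.

\begin{proposition}[Apostolov--Streets--Ustinovskiy]\label{prop:ASU}
The flow in Theorem~\ref{thm:main} exists on $[0,\infty)$.  There are a
smooth family of potentials $\widetilde\phi_t$ and real skew-symmetric
matrices $A_t=e^{-2t}A_0$, $B_t=e^{-2t}B_0$ with the following
properties, where $H_t=D^2\widetilde\phi_t$ and
$x_t=\nabla\widetilde\phi_t:M\to P$.
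\begin{enumerate}[label=\textup{\roman*)},leftmargin=*]
\item $H_t^{-1}+\ii B_t>0$ on the open orbit, and $\widetilde\phi_t$
solves \eqref{eq:scalar}.
\item $\tr\bigl((I+B_tH_tB_tH_t)^{-1}\bigr)$ is bounded on
$M\times[0,\infty)$.
\item If $\Theta_t(p):=\tau_{A_tx_t(p)}(p)$ for $p\in M$, then
\begin{equation}\label{eq:reconstruction}
 \Theta_t^*\widetilde F_t
 =\ddc\widetilde\phi_t+\sum_{a,b}(B_t)_{ab}\,dx_t^a\wedge dx_t^b.
\end{equation}
\end{enumerate}
\end{proposition}

Existence and i) are \cite[Theorem~1.1, Propositions~4.1
and~4.2]{ASU}.  The trace in ii) is $m+|b|_g^2$ for the solution with
$A_0=0$, and it is bounded by the maximum principle
\cite[Corollary~4.3, proof of Lemma~4.8, Proposition~4.10]{ASU}.  Part
iii) is the description of the deformations of types $A$ and $B$ in
\cite[(3.13), (3.15), Lemma~3.6]{ASU}: the $B$-deformation adds the last
term to the K\"ahler form, and the $A$-deformation replaces the
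holomorphic coordinates $y+\ii\theta$ by $y+A_tx_t+\ii\theta$.  Since
$\TC$ is abelian, ii) and iii) remain true if $\widetilde\phi_t$ and
$\widetilde F_t$ are both pulled back by a family of elements of $\TC$.

We shall recognize the soliton by the next result, which is contained in
\cite[Proposition~1 and Theorem~2]{CEK}; see also \cite{BB}.

\begin{theorem}[Cordero-Erausquin--Klartag]\label{thm:CEK}
Let $\psi_1,\psi_2:\R^m\to\R$ be convex, with $e^{-\psi_i}$ integrable.
If the push-forwards $(\nabla\psi_i)_\#(e^{-\psi_i}\dd y)$, $i=1,2$,
coincide, then $\psi_2$ is a translate of $\psi_1$.
\end{theorem}

\subsection{Matrix inequalities and local estimates}

For matrices, $I$ is the identity and $|\cdot|$ is the operator norm.
The matrix $S=H^{1/2}B_tH^{1/2}$ is real and skew-symmetric, so the
nonzero eigenvalues of $\ii S$ come in pairs $\pm s_i$.  A solution of
\eqref{eq:flow} is called \emph{admissible} if it is a smooth family of
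potentials on $[0,\infty)$, with $B_t=e^{-2t}B_0$ and $|S|<1$ at every
point of $M\times[0,\infty)$.  In this case $q=-\sum_i\log(1-s_i^2)$,
and hence
\begin{equation}\label{eq:q}
 0\leq q\leq\frac{m|S|^2}{1-|S|^2},\qquad |S|\leq|B_t|\tr H.
\end{equation}
If $\phi_t$ is an admissible solution, then so is
\begin{equation}\label{eq:symmetry}
 \phi_{t_0+t}(y+a)+ce^{2t}\qquad(t_0\geq0,\ a\in\R^m,\ c\in\R),
\end{equation}
with $B_{t_0}$ in place of $B_0$.

Next we write \eqref{eq:flow} as an equation on $M$ for
$w=\phi-\phi_*$.  In a holomorphic chart $z$, let
$\ddc\phi=\frac{\ii}2\sum G_{k\bar l}\,dz^k\wedge d\bar z^l$, so that
$G=G_*+4(w_{k\bar l})$.  The vector fields
$\partial/\partial\zeta_a=\sum_kE_{ak}\,\partial/\partial z^k$ are
holomorphic on all of $M$, and $H=EGE^*$.  Therefore
\[
 H^{-1}+\ii B_t=(E^*)^{-1}(G^{-1}+\beta_t)E^{-1},\qquad
 \beta_t:=\ii E^*B_tE,
\]
and $\beta_t$ is Hermitian and smooth throughout the chart.  On the open
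set of Hermitian pairs $\Omega=\{(G,\beta):G>0,\ G^{-1}+\beta>0\}$,
define
\[
 \cF(G,\beta)=-\log\det(G^{-1}+\beta).
\]
If $G\leq G'$ and both pairs lie in $\Omega$, then
$\cF(G,\beta)\leq\cF(G',\beta)$; moreover $\partial\cF/\partial G$ is
positive definite.  For an admissible solution,
$G^{-1}+\beta_t\geq(1-|S|)G^{-1}$ on the open orbit, and hence everywhere
by continuity.  So $(G,\beta_t)\in\Omega$, and
$\cF(G,\beta_t)=\log\det G+q$.  Subtracting \eqref{eq:soliton} from
\eqref{eq:flow}, we get
\begin{equation}\label{eq:w}
 \dot w=\cF\bigl(G_*+4(w_{k\bar l}),\beta_t\bigr)-\log\det G_*+Xw+2w,
\end{equation}
where $X=\langle\xi,\nabla_y\rangle$ is a smooth vector field on $M$.

When $B_0=0$, the linearization of \eqref{eq:w} at $w=0$ is
$\dot w=(L+2)w$.  On invariant functions
$L=\sum H_*^{ab}\partial_a\partial_b+X$.  This is the weighted Laplacian
of $\omega_{\KRS}$ with respect to the smooth volume form
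$e^{-2\phi_*}\dd y\dd\theta$, which we use to define $L^2(M)$.

\begin{lemma}\label{lem:gap}
We have $L\,\partial_a\phi_*=-2\,\partial_a\phi_*$.  There is $\sigma>0$
such that, if a smooth invariant function $f$ is $L^2$-orthogonal to
$1,\partial_1\phi_*,\dots,\partial_m\phi_*$, then
$\|e^{t(L+2)}f\|_{C^0}\leq Ce^{-\sigma t}\|f\|_{L^2}$ for $t\geq1$.
\end{lemma}

\begin{proof}
The first claim follows by differentiating \eqref{eq:soliton}.  In our
normalization, Futaki's theorem \cite[Theorem~2.4.3]{Futaki} says that
the nonzero eigenvalues of $-L$ on invariant functions are at least $2$,
and that an eigenfunction $h$ with eigenvalue $2$ has holomorphic
$(1,0)$-gradient.  For such $h$, the vector $H_*^{-1}\nabla h$ is
holomorphic in $\zeta$ and independent of $\theta$, hence constant.  So
$h$ is an affine function of $\nabla\phi_*$.  Since the spectrum is
discrete, $L+2\leq-\sigma<0$ on the orthogonal complement in question.
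Finally, $e^{L}$ is bounded from $L^2$ to $C^0$.
\end{proof}

Let $Q_r=\{|z|<r\}\times(-r^2,0]\subset\R^n\times\R$.  The following is
a special case of \cite[Theorem~1.1]{YWang}.

\begin{theorem}[Savin, Y.~Wang]\label{thm:Wang}
Let $\Phi(N,p,v,z,t)$ be a continuous function on
$\operatorname{Sym}(n)\times\R^n\times\R\times Q_1$, nondecreasing in
$N$, with $\Phi(0,0,0,z,t)=0$.  Suppose that $\|\Phi\|_{C^2}\leq\Lambda$
and $\partial\Phi/\partial N\geq\Lambda^{-1}I$ on the set
$\{|N|,|p|,|v|<2\kappa\}$.  There are $\eps_0,C_0>0$, depending only on
$n,\Lambda,\kappa$, such that every smooth solution of
$\dot W=\Phi(D^2W,DW,W,z,t)$ on $Q_1$ with $|W|\leq\eps_0$ satisfies, in
parabolic norms,
\[
 \|W\|_{C^2(Q_{1/2})}\leq\kappa,\qquad
 \|W\|_{C^{2,1/2}(Q_{1/2})}\leq C_0.
\]
\end{theorem}

\section{The modified Ding functional}\label{sec:ding}

Throughout this section, $\phi_t$ is the solution of \eqref{eq:flow}
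coming from the flow in Theorem~\ref{thm:main}.  Constants may depend on
the initial data, but not on $t$.

\begin{definition}
For a potential $\phi$ with Legendre transform $u$, set
\[
 \cD(\phi)=\int_Pu\,\rho\dd x-\frac12\log Z(\phi),\qquad
 Z(\phi)=\int_{\R^m}e^{-2\phi}\dd y.
\]
We also associate to $\phi$ the two probability measures
\[
 \mu=\rho(\nabla\phi)\det H\dd y,\qquad \nu=Z(\phi)^{-1}e^{-2\phi}\dd y.
\]
\end{definition}

Note that $(\nabla\phi)_\#\mu=\rho\dd x$.  The Legendre transform of
$\phi(\cdot+a)+c$ is $u-\langle a,x\rangle-c$.  So, by
\eqref{eq:barycenter}, $\cD$ is invariant under translations and addition
of constants.  The same is true of $\|\mu-\nu\|$, the $L^1$-distance
between the two densities.

\subsection{Almost monotonicity of $\cD$}

\begin{theorem}\label{thm:monotone}
The solution $\phi_t$ is admissible, and
\[
 \frac{\dd}{\dd t}\cD(\phi_t)\leq-\|\mu_t-\nu_t\|^2+Ce^{-2t}.
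\]
\end{theorem}

\begin{proof}
On the open orbit, $|S|<1$ by Proposition~\ref{prop:ASU}\,i).  The matrix
in ii) is conjugate to the positive matrix $(I+S^2)^{-1}$, whose largest
eigenvalue is $(1-|S|^2)^{-1}$.  So $|S|$ stays uniformly below $1$.  This
gives admissibility, and \eqref{eq:q} yields
$q\leq C|S|\leq Ce^{-2t}\tr H$.  Since $\nabla\phi$ and $H$ are bounded at
each time and $e^{-2\phi}$ decays exponentially, we may integrate by
parts:
\[
 \int\tr H\dd\nu=2\int|\nabla\phi|^2\dd\nu\leq2\max_P|x|^2.
\]
Hence $\int q\dd\nu\leq Ce^{-2t}$.

Equation \eqref{eq:flow} says that
$\dot\phi=\log\frac{d\mu}{d\nu}-\log Z(\phi)+q$.  Using
$\dot u(\nabla\phi)=-\dot\phi$, we find
\[
 \frac{\dd}{\dd t}\cD(\phi_t)=-\int\dot\phi\,(d\mu-d\nu)
 =-\int\log\frac{d\mu}{d\nu}\,(d\mu-d\nu)-\int q\dd\mu+\int q\dd\nu.
\]
The first integral on the right is the sum of the two relative entropies.
By Pinsker's inequality it is at least $\|\mu-\nu\|^2$.  The second
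integral is nonnegative, and the third has just been estimated.
\end{proof}

\subsection{Compactness of $\phi_t$}

Call a potential \emph{normalized} if $\phi\geq\phi(0)=0$.  Then also
$u\geq u(0)=0$.  The following coercivity estimate is known
\cite{BB,CEK}, and its proof is short.

\begin{lemma}\label{lem:coercive}
There are $r,C>0$, depending only on $P$, such that every normalized
potential satisfies
\[
 \phi(y)\geq\frac{r|y|}{R}-C,\qquad
 \cD(\phi)\geq R-\frac m2\log R-C,
 \qquad\text{where }R:=1+\int_Pu\,\rho\dd x.
\]
\end{lemma}

\begin{proof}
Choose $r$ with $\{|x|\leq2r\}\subset P$.  Since $u$ is convex and
nonnegative, the sub-mean value inequality gives $u\leq CR$ on
$\{|x|\leq r\}$.  By convexity and $u(0)=0$, we get $u\leq C$ on
$\{|x|\leq r/R\}$.  This is the first inequality.  It implies
$Z(\phi)\leq CR^m$, which is the second.
\end{proof}

\begin{proposition}\label{prop:sequence}
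There are $t_j\to\infty$, $a_j\in\R^m$ and $c_j\in\R$ such that
$\phi_{t_j}(\cdot+a_j)+c_j\to\phi_*$ locally uniformly on $\R^m$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:monotone} and Lemma~\ref{lem:coercive}, $\cD(\phi_t)$
is bounded above and below, and
$\int_0^\infty\|\mu_t-\nu_t\|^2\dd t<\infty$.  Choose $t_j\to\infty$ with
$\|\mu_{t_j}-\nu_{t_j}\|\to0$.  Normalize $\phi_{t_j}$ by a translation
and a constant, and call the result $\psi_j$, with measures
$\mu_j,\nu_j$.  The upper bound for $\cD$ bounds $R$ in
Lemma~\ref{lem:coercive}, so $\psi_j\geq c|y|-C$ uniformly in $j$.  Also
$\psi_j(0)=0$ and $\nabla\psi_j\in P$.  Thus a subsequence converges
locally uniformly to a finite convex function $\psi$.  By convexity,
$\nabla\psi_j\to\nabla\psi$ almost everywhere.  For $f\in C(P)$, dominated
convergence gives
\[
 \frac1{Z(\psi)}\int f(\nabla\psi)e^{-2\psi}\dd y
 =\lim_j\int f(\nabla\psi_j)\dd\nu_j
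 =\lim_j\int f(\nabla\psi_j)\dd\mu_j=\int_Pf\rho\dd x.
\]
By \eqref{eq:soliton}, the right side also equals
$\int f(\nabla\phi_*)e^{-2\phi_*}\dd y$.  So Theorem~\ref{thm:CEK} applies
to $2\psi+\log Z(\psi)$ and $2\phi_*$.  It shows that $\psi$ is a
translate of $\phi_*$ plus a constant, and we absorb this translation and
constant into $a_j$ and $c_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:stability}}\label{sec:stability}

In this section $\phi_t$ denotes any admissible solution of
\eqref{eq:flow}, and $w_t=\phi_t-\phi_*$.  Constants depend only on $M$,
$\phi_*$ and the indicated subscripts.  We begin with the maximum
principle.

\begin{lemma}\label{lem:C0}
If $|B_0|$ is sufficiently small, then for all $t\geq0$,
\[
 e^{2t}\min_Mw_0\leq w_t\leq e^{2t}\bigl(\max_Mw_0+C|B_0|^2\bigr).
\]
\end{lemma}

\begin{proof}
At a spatial minimum of $w$ we have $G\geq G_*$ and $Xw=0$.  Since
$q\geq0$, \eqref{eq:w} gives $\dot w\geq2w$ there.  At a spatial maximum,
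$G\leq G_*$ and $Xw=0$.  For small $|B_0|$ we have
$(G_*,\beta_t)\in\Omega$, so monotonicity of $\cF$ and \eqref{eq:q},
applied to $H_*$, give
\[
 \dot w-2w\leq\cF(G_*,\beta_t)-\log\det G_*\leq C|B_0|^2e^{-4t}.
\]
Integrating these two differential inequalities proves the lemma.
\end{proof}

The next lemma passes from compact subsets of $\R^m$ to all of $M$.  It
uses a subsolution whose gradient image is a smaller copy of $P$ that
grows to fill $P$ at time $1$.

\begin{lemma}\label{lem:barrier}
Under the hypotheses of Theorem~\ref{thm:stability},
$\|\phi_1^j-\phi_*\|_{C^0(M)}\to0$.
\end{lemma}

\begin{proof}
Let $u^j$ be the Legendre transform of $\phi^j_0$.  By Dini's theorem,
$\max_{|y|\leq R}\{\langle x,y\rangle-\phi_*(y)\}$ increases to $u_*(x)$
uniformly on $P$ as $R\to\infty$.  Since $\phi_0^j\to\phi_*$ uniformly on
each ball, $u^j\geq u_*-o(1)$ uniformly on $P$.  This means that
$\phi^j_0\leq\phi_*+o(1)$ uniformly on $\R^m$.  By Lemma~\ref{lem:C0},
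$\phi_1^j\leq\phi_*+o(1)$.

For the lower bound, fix $\eps\in(0,1)$.  For $0\leq t\leq1$, put
\[
 y'=\frac y{1+\eps},\qquad
 \lambda_t=\frac{1+\eps e^{2(t-1)}}{1+\eps},\qquad
 \psi_t(y)=\bigl(1+\eps e^{2(t-1)}\bigr)\phi_*(y')-K\eps e^{3t},
\]
where $K$ will be a large constant independent of $\eps$ and $j$.  Note
that $(1+\eps)^{-1}<\lambda_t<1$ for $t<1$, and $\lambda_1=1$.  We have
$\nabla\psi_t=\lambda_t\nabla\phi_*(y')$ and
$D^2\psi_t=\frac{\lambda_t}{1+\eps}H_*(y')$.  Hence, using
\eqref{eq:soliton},
\[
 \log\bigl(\rho(\nabla\psi)\det D^2\psi\bigr)\geq-2\phi_*(y')-C\eps,
 \qquad
 \dot\psi-2\psi=-2\phi_*(y')-K\eps e^{3t}.
\]
For $K>C$ it follows that
\begin{equation}\label{eq:subsolution}
 \dot\psi<\log\bigl(\rho(\nabla\psi)\det D^2\psi\bigr)+2\psi.
\end{equation}
Next, $\frac{\dd}{\dd s}\bigl(s^{-1}\phi_*(sy)\bigr)
=s^{-2}u_*(\nabla\phi_*(sy))$.  Integrating over
$(1+\eps)^{-1}\leq s\leq1$ gives
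\begin{equation}\label{eq:size}
 \bigl|\psi_t+K\eps e^{3t}-\lambda_t\phi_*\bigr|\leq\eps\max_P|u_*|
 \qquad\text{on }\R^m.
\end{equation}

We compare initial values.  Locally uniform convergence of the convex
functions $\phi^j_0$ implies that $u^j\to u_*$ uniformly on the compact
set $\lambda_0P\subset P^\circ$.  So, uniformly for $x\in P$ and
$y\in\R^m$,
\[
 \phi_0^j(y)\geq\langle\lambda_0x,y\rangle-u^j(\lambda_0x)
 \geq\lambda_0\bigl(\langle x,y\rangle-u_*(x)\bigr)
   -(1-\lambda_0)u_*(0)-o(1).
\]
Maximizing over $x$, we get $\phi^j_0\geq\lambda_0\phi_*-C\eps$ for large
$j$.  By \eqref{eq:size}, we can fix $K$ so that $\phi_0^j>\psi_0$ for all
large $j$.

Fix such a $j$, and let $t_1<1$.  On $[0,t_1]$, the function
$\phi^j_t-\psi_t$ differs from $(1-\lambda_t)\phi_*$ by a bounded amount,
so it tends to $+\infty$ as $|y|\to\infty$, uniformly in $t$.  If it had a
zero, there would be a first time at which one occurs.  At that zero,
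\[
 \phi^j=\psi,\qquad\nabla\phi^j=\nabla\psi,\qquad
 D^2\phi^j\geq D^2\psi>0,\qquad\dot\phi^j\leq\dot\psi.
\]
As $q\geq0$, this contradicts \eqref{eq:flow} and \eqref{eq:subsolution}.
Thus $\phi^j_t>\psi_t$ for all $t<1$.  Letting $t\to1$ and using
\eqref{eq:size}, we obtain $\phi_1^j\geq\phi_*-C\eps$ for large $j$.
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

Uniform closeness to $\phi_*$ controls all derivatives.

\begin{lemma}\label{lem:regularity}
There is $\eps_1>0$ such that, if $t_0\geq1$, $|B_0|\leq\eps_1$, and
$|w|\leq\eps_1$ on $M\times[t_0-1,t_0]$, then
\[
 \|w_{t_0}\|_{C^k(M)}\leq C_k\|w_{t_0}\|_{C^0(M)}^{3/4}
 \qquad\text{for every }k.
\]
\end{lemma}

\begin{proof}
Cover $M$ by finitely many coordinate balls $\{|z|<\frac12\}$, each chart
being defined near $\{|z|\leq1\}$.  Fix a compact set
$\cK_0\subset\Omega$ whose interior contains all the values of $(G_*,0)$.
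To apply Theorem~\ref{thm:Wang}, we need an operator that is defined
everywhere and has $0$ as an exact solution.

First we extend $\cF$.  Let $\cK\subset\Omega$ be a compact set containing
$\cK_0$ and all values of $(G,\beta_t)$ for $|z|\leq1$ and
$t\in[t_0-1,t_0]$.  For arbitrary Hermitian $G$ and $\beta$, set
\[
 \widetilde\cF(G,\beta)=\min_{(G',\beta')\in\cK}
 \{\cF(G',\beta')+\ell d\},\qquad
 d:=\max\{\lambda_{\max}(G-G'),0\}+|\beta-\beta'|.
\]
This function is continuous and nondecreasing in $G$.  It equals $\cF$ on
$\cK$ once $\ell$ is large.  Indeed, if both pairs are in $\cK$ and $d$ is
small, then
$\cF(G,\beta)\leq\cF(G'+dI,\beta)\leq\cF(G',\beta')+C_{\cK}d$; if $d$ is
not small, we use that $\cF$ is bounded on $\cK$.

Next we add a real variable $r$.  Write $\beta_t=\eps\hat\beta_t$ with
$\eps=|B_0|$, taking $\hat\beta_t=0$ if $B_0=0$.  All derivatives of
$\hat\beta_t$ are uniformly bounded.  By \eqref{eq:w}, the function
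$W(z,r,t)=w(z,t)+\eps r$ solves
\[
 \dot W=\widetilde\cF\bigl(G_*+4(W_{k\bar l}),\,W_r\hat\beta_t\bigr)
 -\log\det G_*+W_{rr}+XW+2(W-rW_r),
\]
and $W\equiv0$ solves the same equation.  Fix $\kappa$ so small that the
argument of $\widetilde\cF$ lies in the interior of $\cK_0$ whenever
$|D^2W|,|DW|<2\kappa$.  There $\widetilde\cF=\cF$, and the equation is
smooth and uniformly parabolic.  So Theorem~\ref{thm:Wang} applies in
dimension $2m+1$, with $\Lambda$ and $\kappa$ independent of $\cK$,
$\ell$, $t_0$ and the solution.

Take $\eps_1=\eps_0/2$.  On $M\times(t_0-\frac14,t_0]$ we obtain
$(G,\beta_t)\in\cK_0$ and a uniform $C^{2,1/2}$ bound for $w$.
Differentiating \eqref{eq:w} and applying the Schauder estimates, we get
$\|w_{t_0}\|_{C^k}\leq C_k$ for all $k$.  The lemma now follows from the
interpolation inequality
$\|w\|_{C^k}\leq C_k\|w\|_{C^0}^{3/4}\|w\|_{C^{4k}}^{1/4}$.
\end{proof}

We can now show that the distance to the solitons is halved in a fixed
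time.

\begin{proposition}\label{prop:contraction}
There are $T\geq2$ and $\eta_0>0$ with the following property.  If
$\eta:=\|w_0\|_{C^0}+|B_0|\leq\eta_0$, then
\begin{equation}\label{eq:Ck}
 \|w_t\|_{C^k}\leq C_k\eta^{3/4}\qquad(1\leq t\leq T+1,\ k\geq0),
\end{equation}
and there are $a\in\R^m$ and $c\in\R$, with $|a|\leq C\eta$, such that
\begin{equation}\label{eq:half}
 \|\phi_T(\cdot-a)-c-\phi_*\|_{C^0}+|B_T|\leq\eta/2.
\end{equation}
\end{proposition}

\begin{proof}
Let $T\geq2$ be arbitrary for the moment, and let $\eta$ be small in terms
of $T$.  Lemma~\ref{lem:C0} gives $|w_t|\leq Ce^{2t}\eta$.  Then
Lemma~\ref{lem:regularity} gives \eqref{eq:Ck}, with constants $C_{k,T}$.
On $[1,T]$, expanding $\log\det G$ at $G_*$ in \eqref{eq:w} and using
\eqref{eq:q}, we find
\[
 |\dot w-(L+2)w|\leq C\bigl(\|w_t\|_{C^2}^2+|B_0|^2\bigr)
 \leq C_T\eta^{3/2}.
\]
By the maximum principle,
$\|w_T-e^{(T-1)(L+2)}w_1\|_{C^0}\leq C_T\eta^{3/2}$.

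Write $w_1=c_1+\langle a,\nabla\phi_*\rangle+f$, with $f$ as in
Lemma~\ref{lem:gap}.  Then $|a|+\|f\|_{L^2}\leq C\|w_1\|_{C^0}\leq C\eta$,
where $C$ does not depend on $T$.  With $c=e^{2(T-1)}c_1$, that lemma
gives
\[
 \|w_T-c-\langle a,\nabla\phi_*\rangle\|_{C^0}
 \leq Ce^{-\sigma T}\eta+C_T\eta^{3/2}.
\]
Since $H_*$ is bounded,
$\phi_*(\cdot+a)=\phi_*+\langle a,\nabla\phi_*\rangle+O(|a|^2)$ uniformly
on $\R^m$.  Hence the left side of \eqref{eq:half} is at most
$(Ce^{-\sigma T}+e^{-2T})\eta+C_T\eta^{3/2}$.  Choose first $T$ large and
then $\eta_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Lemma~\ref{lem:barrier}, for large $j$ the solution
$\phi^{(0)}_t:=\phi^j_{1+t}$ satisfies the hypothesis of
Proposition~\ref{prop:contraction}.  Using \eqref{eq:symmetry}, define
admissible solutions inductively by
\[
 \phi^{(n+1)}_t(y)=\phi^{(n)}_{T+t}(y-a_n)-c_ne^{2t},
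\]
where $a_n,c_n$ are given by that proposition for $\phi^{(n)}$.  The
quantity $\eta$ for $\phi^{(n)}$ is at most $2^{-n}\eta_0$, so
$|a_n|\leq C2^{-n}$.  Thus $v_n:=-(a_0+\dots+a_{n-1})$ converges to some
$a$, with $|a-v_n|\leq C2^{-n}$.  For $1\leq t\leq T+1$, \eqref{eq:Ck}
gives
\[
 \tau_a^*\ddc\phi^j_{1+nT+t}=\tau_{a-v_n}^*\ddc\phi_t^{(n)}
 =\omega_{\KRS}+O(2^{-3n/4})
\]
in every $C^k$-norm.  These time intervals cover $[2,\infty)$, and the
solution is smooth on $M\times[0,2]$.  The theorem follows with
$\delta=\frac{3\log2}{4T}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to combine Sections~\ref{sec:ding} and~\ref{sec:stability},
and to pass from the K\"ahler forms to the bi-Hermitian data.  The latter
step is the same as in \cite[Section~5]{HZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_j,a_j,c_j$ from Proposition~\ref{prop:sequence}.  The functions
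$\phi^j_t=\phi_{t_j+t}(\cdot+a_j)+c_je^{2t}$ are admissible solutions of
\eqref{eq:flow}, with $B_0^j=e^{-2t_j}B_0\to0$ and $\phi_0^j\to\phi_*$
locally uniformly.  Apply Theorem~\ref{thm:stability} and fix one large
$j$.  Since $\ddc\phi_t=\tau_{t\xi}^*\ddc\widetilde\phi_t$, we obtain
$a\in\R^m$ and $\delta\in(0,2]$ such that, for $\gamma_t=\tau_{t\xi+a}$,
\[
 \widehat\omega_t:=\gamma_t^*\ddc\widetilde\phi_t
 =\omega_{\KRS}+O(e^{-\delta t}).
\]
Here and below, all estimates hold in every $C^k$-norm.

The moment map $\hat x_t=x_t\circ\gamma_t$ of $\widehat\omega_t$ takes
values in $P$, and its differential is given by contracting
$\widehat\omega_t$ with the generators of $\T$.  So $\hat x_t=O(1)$.
Pulling back \eqref{eq:reconstruction} by $\gamma_t$, we get
\[
 \widehat\Theta_t^*\gamma_t^*\widetilde F_t
 =\widehat\omega_t+\sum_{a,b}(B_t)_{ab}\,d\hat x_t^a\wedge d\hat x_t^b,
 \qquad \widehat\Theta_t(p)=\tau_{A_t\hat x_t(p)}(p).
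\]
The action of $\TC$ on $M$ is smooth and $A_t=O(e^{-2t})$.  Hence for
large $t$ the map $\widehat\Theta_t$ is a diffeomorphism, and both it and
its inverse differ from the identity by $O(e^{-2t})$.  As
$B_t=O(e^{-2t})$ too, we conclude that
\[
 \gamma_t^*\widetilde F_t=\omega_{\KRS}+O(e^{-\delta t}).
\]
The automorphisms $\gamma_t$ preserve $J$.  By \eqref{eq:data}, the triple
$(\omega_J,I,b)$ is a smooth pointwise function of the nondegenerate form
$F$, and it equals $(\omega_{\KRS},J,0)$ at $F=\omega_{\KRS}$.  This
proves the first assertion.

If the Futaki invariant vanishes, then the barycenter of $P$ is the
origin, so $\xi=0$ and $\omega_{\KRS}$ is K\"ahler--Einstein.  In this case
$\gamma_t=\tau_a$ does not depend on $t$, and the second assertion holds
with $\omega_{\rm KE}=\tau_{-a}^*\omega_{\KRS}$.
\end{proof}

\end{document}
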